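# Universal gate-set for trapped-ion qubits using a laser of arbitrary linewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that laser linewidth sets no limit on the fidelity of a universal gate-set on trapped-ion optical qubits. The qubits are encoded in singlet states that are dark to a single global beam, and every gate is an exchange gate. We prove that a train of weak pulses, synchronized with the trap, reduces the gate error as $T^{-1/5}$ with the gate time $T$. This holds for any linewidth, servo-bump noise, available Rabi frequency, Lamb-Dicke parameter and temperature. We also construct a faster exchange gate from Mølmer-Sørensen pulses. On two ions in the Lamb-Dicke limit, its linewidth error is below $7\Gamma/\nu$, where $\Gamma$ is the laser half-width and $\nu$ is the trap frequency. The price is four ions per qubit and longer gates. Spontaneous decay and heating are not included in these bounds.

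## 1. Introduction

A quantum processor needs only a few kinds of gates, from which all other operations can be composed. Each gate is driven by a classical field and is normally no more coherent than that field. This is a severe constraint for trapped-ion optical qubits, where the field is a laser. Akerman *et al.* [1] realized a universal gate-set on $^{88}$Sr$^+$ ions, with a Mølmer-Sørensen (MS) [2] fidelity of 0.985(10). To do so they locked a diode laser to a high-finesse cavity, removed its servo bumps by transmission through that cavity, and amplified the filtered light.

The effect of laser noise on such gates has since been calculated and measured in detail [3–5], and several remedies are known. Dynamical decoupling removes slow noise [6], but not white frequency noise. Codes that resist collective dephasing protect stored qubits [7,8], but the drive takes the ions out of the code during an MS gate. A standing wave suppresses the carrier and hence the effect of fast noise [9]. Two-beam light-shift gates trade laser noise against detuning and power [10]. In all the analyses of optical-qubit gates that we know of, the error vanishes only if the laser becomes better or stronger. Raman and laser-free gates avoid the problem by using other transitions.

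In this paper we present a universal gate-set whose error can be made arbitrarily small with a *fixed* laser, however broad or weak. The recoil-dressed singlet states of the ions are dark to the beam whatever its phase and amplitude. We produce a gate through small departures from these states, whose contribution to the gate angle outweighs their contribution to the error. Section 2 describes the noise and shows that unencoded qubits have an error floor. Section 3 gives the encoding, section 4 proves the main result, and section 5 gives the faster MS version. No experiment or simulation is reported.

Several ingredients are known. The singlet code and the universality of exchange are due to [11–13], and the immunity of such states to a uniform laser field has been exploited in [14,15]. Ising couplings have been averaged into Heisenberg couplings by global rotations in ion simulators [16,17], following [18,19]. Gates based on timed photon recoils appear in [20]. The new elements here are gates that stay nearly dark while the laser is on, and error bounds that hold for noise of any strength.

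## 2. Broad linewidth laser

### 2.1 Laser-ion interaction

We consider $N$ two-level ions, equally illuminated by one travelling wave of wavenumber $k$, and set $\hbar=1$. The motion along the beam is harmonic, with mode frequencies $\nu_m$ and real orthonormal mode vectors $b_{jm}$. With $\omega_R$ the recoil frequency,

$$kx_j=i\sum_m\eta_mb_{jm}(a_m-a_m^\dagger),\qquad \eta_m^2=\omega_R/\nu_m,\qquad \eta=\max_m\eta_m .$$

In the optical rotating wave approximation,

$$H_{\rm lab}=H_0+\frac{\Omega(t)}2\sum_j\left[(1+\zeta)\,e^{i(\varphi-\phi)}e^{ikx_j}\sigma_j^++{\rm h.c.}\right],\qquad H_0=\sum_m\nu_ma_m^\dagger a_m .\tag{1}$$

The controls are the Rabi frequency, with $|\Omega(t)|\le\Omega_0$, and the phase $\phi(t)$. The noise is $\varphi(t)$ and $\zeta(t)$. Static optical phases are absorbed in $\sigma_j^\pm$.

Let $\mathbf S=\frac12\sum_j\boldsymbol\sigma_j$, $S_\phi=S_x\cos\phi+S_y\sin\phi$ and $\boldsymbol\Sigma_m=\sum_jb_{jm}\boldsymbol\sigma_j$. We pass to the *dressed frame* by the unitary $e^{-i\varphi S_z}P$, where $P=\exp(-\frac i2\sum_jkx_j\sigma_j^z)$. This gives, exactly,

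$$H=H_f+\Omega S_\phi+\dot\varphi S_z+B,\qquad B=\Omega|\zeta|S_{\phi-\arg\zeta},\tag{2}$$

$$H_f=\sum_m\nu_mh_m(\mathbf z),\qquad h_m(\mathbf n)=\left(a_m+\tfrac12\eta_m\mathbf n\cdot\boldsymbol\Sigma_m\right)^\dagger\left(a_m+\tfrac12\eta_m\mathbf n\cdot\boldsymbol\Sigma_m\right).\tag{3}$$

Each $h_m$ is a displaced number operator and has integer spectrum. The drive and the noise in (2) are both collective rotations. We call a state *dark* if $\mathbf S\Psi=0$ in this frame. Such a state is a spin singlet with arbitrary motion.

In the gates below, ions 1 and 2 share two modes, with $\boldsymbol\Sigma_{c,r}=(\boldsymbol\sigma_1\pm\boldsymbol\sigma_2)/\sqrt2$. Every other ion is a spectator with its own mode.

### 2.2 Laser noise – linewidth and servo bumps

The phase $\varphi$ is a Wiener process with $\mathbb E\,\varphi(t)^2=2\Gamma t$, which corresponds to a Lorentzian line of full width $\Gamma/\pi$ in Hz.

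The term $\zeta$ describes fast phase and amplitude noise. It is a bounded, zero-mean function of an independent stationary Markov process $X_t$. The generator $\mathcal L$ of this process has a gap $\kappa>0$, meaning that ${\rm Re}\,\mathbb E[\bar f\mathcal Lf]\le-\kappa\,{\rm Var}f$. We write

$$\Lambda=\mathbb E|\zeta|^2/\kappa .$$

As an example, servo bumps of half-width $\kappa$ are described by a phase $y={\rm Re}X$, where $X$ is a rotating complex Ornstein-Uhlenbeck process and $1+\zeta=e^{iy}/\mathbb Ee^{iy}$. For weak, resolved bumps, $\Lambda$ is the peak two-sided spectral density of $y$.

We define the gate error as $\varepsilon=1-\mathbb E|\langle\Psi_{\rm target}|\Psi_{\rm noisy}\rangle|^2$. The states include the motion, purified if it is mixed. Tracing out the motion can only lower the error.

Our gates may last much longer than $1/\Gamma$, so first-order perturbation theory is not enough. We use the following estimate, an adaptation of a standard variance argument for Markov processes [21].

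**Lemma.** Let $\Psi(t)$ be a curve of unit vectors that obeys the noiseless Schrödinger equation, except for finitely many jumps whose norms sum to $\Delta$. Define the exposures

$$E_z=\int_0^T\|S_z\Psi\|^2dt,\qquad E_\perp=\int_0^T\Omega^2\max_\phi\|S_\phi\Psi\|^2dt .$$

Then the noisy evolution of $\Psi(0)$ satisfies

$$\left(\mathbb E\|\Psi_{\rm noisy}(T)-\Psi(T)\|^2\right)^{1/2}\le\sqrt{2\Gamma E_z+2\Lambda E_\perp}+\Delta .\tag{4}$$

*Proof.* Suppose first that there are no jumps. Let $\chi(t,x)=\mathbb E[\Psi_{\rm noisy}(t)\,|\,X_t=x]$, and let inner products include the stationary average over $x$. Then

$$\dot\chi=-i(H_f+\Omega S_\phi)\chi-\mathcal A\chi,\qquad \mathcal A=iB+\Gamma S_z^2-\mathcal L^\dagger .$$

Write $\chi_\perp$ for $\chi$ minus its average over $x$. Since $\mathcal L\Psi=0$ and $\mathbb EB=0$,

$$\begin{aligned}\frac d{dt}\|\chi-2\Psi\|^2&=-2{\rm Re}\langle\chi|\mathcal A\chi\rangle+4{\rm Re}\langle\Psi|\mathcal A\chi\rangle\\&\le-2\Gamma\|S_z\chi\|^2+4\Gamma\|S_z\Psi\|\|S_z\chi\|-2\kappa\|\chi_\perp\|^2+4\|B\Psi\|\|\chi_\perp\|\\&\le2\Gamma\|S_z\Psi\|^2+2\|B\Psi\|^2/\kappa .\end{aligned}$$

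Put $I=\Gamma E_z+\Lambda E_\perp$. Integration gives

$$2-{\rm Re}\langle\Psi|\chi\rangle\le\|\chi-2\Psi\|\le\sqrt{1+2I}\le1+I .$$

The mean squared distance is $2-2{\rm Re}\langle\Psi|\chi\rangle\le2I$.

Each jump can be produced by a unitary $W$, acting on the span of the two vectors, with $\|W-1\|$ equal to the norm of the jump. If these unitaries are inserted in the noisy evolution as well, the argument above is unchanged. Removing them changes every noisy trajectory by at most $\Delta$. ∎

Since $1-|z|^2\le2-2{\rm Re}\,z$, the square of (4) bounds $\varepsilon$ when $\Psi(T)$ is the target up to a phase.

### 2.3 The error floor of unencoded qubits

Without encoding, pulse shaping cannot remove the exposure.

**Proposition.** Let two ions start in the motional ground state. Let each be driven by a travelling wave from the same laser, with arbitrary phase and with Rabi frequency at most $\Omega_0$. Suppose that the noiseless evolution implements a CNOT up to single-qubit rotations. Then, in the frame of the laser and to first order in $\Gamma$, its entanglement infidelity is at least

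$$\frac{\Gamma}{6\sqrt2\,\eta\Omega_0}.\tag{5}$$

*Proof.* Let $U(t)$ be the noiseless propagator and $U_0(t)$ the local propagator obtained by setting $k=0$. Since $\|(e^{ikx_j}-1)|0\rangle\|\le\eta$, Duhamel's formula shows that they differ by at most $s=\eta\Omega_0t$ on unit vectors with the motion in its ground state.

Let $\Phi$ be such a vector in which the qubits are maximally entangled with a reference. The overlap of the Choi state of a CNOT with that of any local unitary is at most $1/\sqrt2$. Hence $\eta\Omega_0T\ge(2-\sqrt2)^{1/2}>1/(2\sqrt2)$.

To first order, the infidelity is $2\Gamma\int\|\Pi\,U(T,t)S_zU(t)\Phi\|^2dt$, where $\Pi$ projects on spin states orthogonal to the target. The unit vector $e=\sqrt2\,U_0^\dagger S_zU_0\Phi$ is orthogonal to $\Phi$ and has the motion in its ground state. Therefore $U(T)e$ lies in the range of $\Pi$, and the norm in the integral is at least

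$$|\langle Ue|S_z|U\Phi\rangle|\ge1/\sqrt2-2s .$$

Integrating its square over $0\le s\le1/(2\sqrt2)$ gives (5). ∎

The constant is far from tight. What matters is that the floor does not depend on the gate time or the pulse shape.

## 3. Single-qubit and two-qubit gates

We encode each logical qubit in the two singlet states of four ions [11]. The only physical gate is the exchange gate

$$G(\theta)=\exp(-i\theta\,\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2).$$

Up to a phase it has period $\pi/2$ in $\theta$, and $G(\pi/8)$ is the maximally entangling square root of SWAP.

Exchange interactions generate the full special unitary group on the singlet space of any even number of spins [12,13]. Within a block, the exchanges of ions (1,2) and (1,3) rotate the logical qubit about two different axes, and so give all single-qubit gates. An exact logical CNOT requires at most 22 exchange gates [22]. It therefore suffices to implement $G(\theta)$.

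The pair is selected by bringing two ions together, so no optical addressing is needed. We take this regrouping to be ideal: it is done with the laser off, and it preserves the code states and the phonon distribution.

An *undressed* singlet, which is a product with the motion in the laboratory frame, is close to a dark state. For independent zero-mean positions, the squared distance is at most $\sum_j\langle k^2x_j^2\rangle/4$. If the dark states are prepared in this way, this error is paid once and not at every gate. Fluorescence detection commutes with $P$ and is unaffected.

Our bounds also apply to bare ions. Pair each ion in a singlet with a fictitious motionless spin that sees the same noisy field, and include these spins in $\mathbf S$. The proofs are unchanged, and $\varepsilon$ becomes the entanglement infidelity with respect to $G(\theta)$ followed by a random collective rotation. In particular, two ions alone become maximally entangled.

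## 4. Stroboscopic exchange interaction

### 4.1 The pulse sequence

Let the beam be perpendicular to the trap axis, and let all the ions have the same radial frequency $\nu$. Bringing ions 1 and 2 to a distance $d$ leaves $\nu_c=\nu$ and lowers the relative mode to $\nu_r^2=\nu^2-e^2/(2\pi\epsilon_0m_{\rm ion}d^3)$. We write

$$\nu_r=\nu(1-\xi/2\pi),\qquad \tau=2\pi/\nu,\qquad F(t)=e^{-iH_ft},$$

where $\xi$ is small and is set by $d$. The integer spectrum of (3) gives

$$F(\tau)=e^{i\xi h_r(\mathbf z)}.\tag{6}$$

An initially dark state therefore becomes almost dark again once every trap period. In between it is bright, but it still has $S_z=0$, and so it does not dephase while the laser is off. We apply the laser only near the dark instants.

Fix a large integer $q$. Pulse number $l$ is centred at time $l\tau$ and has Rabi frequency $\Omega_0$, area $A=\pi/2q$ and duration $t_p=A/\Omega_0$. One cycle consists of $12q$ pulses:

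| Number of pulses | $q$ | $4q$ | $3q$ | $4q$ |
|---|---|---|---|---|
| Laser phase $\phi$ | $0$ | $\pi/2$ | $0$ | $\pi/2$ |

Let $R_l=e^{-iAS_{\phi_l}}$ and $Q_l=R_l\cdots R_1$, and define $\mathbf n_l$ by $Q_l^\dagger\sigma^zQ_l=\mathbf n_l\cdot\boldsymbol\sigma$. During a cycle, $\mathbf n_l$ goes once around each of the three coordinate great circles in equal steps. Its mean is therefore zero, and the mean of $\mathbf n_l\mathbf n_l^{\sf T}$ is one third of the identity. The cycle average of $h_r(\mathbf n_l)$ is then

$$\bar h=a_r^\dagger a_r+\frac{\eta_r^2}{12}(3-\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2).\tag{7}$$

We run $M=\lceil q^{3/2}\rceil$ cycles and choose $\xi$ so that $Mq\xi\eta_r^2=\theta$. The gate time is $T=(12qM+1)\tau$. Thus $\xi$ is of order $q^{-5/2}$ and $T$ is of order $q^{5/2}$.

### 4.2 Gate error

**Theorem 1.** Fix $N,\nu,\omega_R,\Omega_0$ and $\theta>0$. Let the input $\Psi_0$ be dark, with $\|(\hat N+1)^2\Psi_0\|$ finite, where $\hat N=\sum_ma_m^\dagger a_m$. Any thermal motion is allowed. For large $q$, the sequence implements $G(\theta)$, together with a phase rotation of the relative mode, with error

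$$\varepsilon\le C\left[(\Gamma/\nu+\Lambda\nu)(\nu T)^{-1/5}+(\nu T)^{-2/5}\right].\tag{8}$$

The constant $C$ depends on the fixed quantities and on the phonon moment, but not on $q$, $\Gamma$ or $\Lambda$.

*Proof.* We construct a trajectory to which the lemma applies. Every $O(\cdot)$ is uniform in the pulse number and independent of the noise.

*Instantaneous pulses.* Starting from a dark state $\Xi_1$, define $\Xi_{l+1}=F(\tau)R_l\Xi_l$ through one cycle. By (6),

$$\Xi_{l+1}=Q_l\,e^{i\xi h_r(\mathbf n_l)}\cdots e^{i\xi h_r(\mathbf n_1)}\,\Xi_1=Q_l\Big[\Xi_1+i\xi\sum_{j\le l}h_r(\mathbf n_j)\Xi_1+O(\xi^2q^2)\Big].$$

The remainder follows by telescoping the product twice, since $\|h_r(\mathbf n)h_r(\mathbf n')\Xi_1\|$ is bounded by a constant times $\|(\hat N+1)^2\Xi_1\|$. Collective rotations leave dark states unchanged. Hence every $\Xi_l$ is within $O(\xi q)=O(q^{-3/2})$ of a dark state.

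By (7), the cycle ends within $O(\xi^2q^2)=O(q^{-3})$ of $e^{12iq\xi\bar h}\Xi_1$. This state is dark and has the same phonon distribution as $\Xi_1$. We jump to it and begin the next cycle. After $M$ cycles we reach the target exactly, up to a phase.

Within a cycle $\|(\hat N+1)\Xi_l\|$ stays bounded. This follows from Grönwall's inequality, because $[\hat N,h_r]$ is linear in $a_r$ and $a_r^\dagger$, and $\xi q$ is bounded.

*Finite pulses.* During pulse $l$ we use the exact noiseless solution

$$\Psi(l\tau+s)=F(s)Y(s)\Xi_l,\qquad |s|\le t_p/2,$$

where

$$i\dot Y=\Omega_0\tilde S(s)Y,\qquad Y(-t_p/2)=1,\qquad \tilde S(s)=F(s)^\dagger S_{\phi_l}F(s).$$

Let $R(s)$ solve the same equation with $S_{\phi_l}$ in place of $\tilde S(s)$, so that $R(t_p/2)=R_l$. Duhamel's formula gives

$$[Y(s)-R(s)]\Xi_l=-i\Omega_0\int_{-t_p/2}^sY(s)Y(s')^\dagger\,[\tilde S(s')-S_{\phi_l}]\,R(s')\Xi_l\,ds'.\tag{9}$$

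The commutator $S'=i[H_f,S_{\phi_l}]$ is linear in the ladder operators, and the double commutator is at most quadratic. The operator $F(s)$ increases $\|(\hat N+1)\,\cdot\,\|$ by at most a constant factor, and $R$ commutes with $\hat N$. Consequently $\tilde S(s')-S_{\phi_l}=s'S'+O(t_p^2)$ on the states in (9). The norm of (9) is therefore $O(At_p)=O(q^{-2})$.

At $s=t_p/2$ the leading term cancels. Indeed, $Y$ and $R$ differ from the identity by $O(A)$, and $\int s'\,ds'=0$ over the whole pulse. What remains is $O(At_p^2+A^2t_p)=O(q^{-3})$. At the end of the pulse we make a jump of this size, to $F(t_p/2)R_l\Xi_l$. Free evolution then leads to the start of the next pulse.

*Jumps.* There are $12qM$ pulse jumps and $M$ cycle jumps, each of size $O(q^{-3})$. One more jump, of size $O(\xi)$, accounts for the free period before the first pulse. Thus $\Delta=O(q^{-1/2})$.

*Exposures.* The operator $S_z$ commutes with $F$ and annihilates dark states. Between pulses, therefore, $\|S_z\Psi\|=O(q^{-3/2})$. By (9) the same holds during the pulses, so

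$$E_z=O(Tq^{-3})=O(q^{-1/2}).$$

For the transverse components, conjugation by $F(s)$ adds $O(t_p)$ during a pulse, so $\|S_\phi\Psi\|=O(q^{-1})$. The laser is on for a total time $6\pi M/\Omega_0$, which gives

$$E_\perp=O(Mq^{-2})=O(q^{-1/2}).$$

Inserting these three estimates in (4) gives (8). ∎

No Lamb-Dicke expansion has been used. The laser phase may even be completely randomized between consecutive pulses.

For a circuit, the trajectories can be joined, and their exposures and jumps add. Together with section 3, this gives the main result. **Within the model (1) and with ideal regrouping, every quantum circuit can be executed on dark-encoded qubits with arbitrarily small error, for any fixed $\Gamma$, $\Lambda$ and $\Omega_0>0$.**

## 5. Mølmer-Sørensen exchange interaction

The convergence in (8) is slow. We now give a gate that uses ordinary bichromatic pulses and has explicit leading constants.

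The mode frequencies are arbitrary, with $\nu_c\ne\nu_r$. The input is an undressed singlet $\psi$ in the motional ground state. Fix a modulation frequency $\mu>0$ such that no $\nu_m$ is an integer multiple of it, and define

$$D=\frac{(\nu_c^2-\mu^2)(\nu_r^2-\mu^2)}{\nu_r^2-\nu_c^2},\qquad c_m=\tfrac13\langle\psi|\boldsymbol\Sigma_m\cdot\boldsymbol\Sigma_m|\psi\rangle .$$

For a spectator $c_m=1$. For the pair $c_{c,r}=1\pm\frac13\langle\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2\rangle$.

**Theorem 2.** For any $\gamma>0$ and $\Omega_0>0$ there is a periodic waveform with the following property. Let $\eta\to0$ with the waveform and the mode frequencies fixed, and let $\theta$ have the sign of $-D$. Then running the waveform for a suitable number of periods implements $G(\theta)$ with

$$\varepsilon\le6(1+\gamma)|\theta D|\sum_mc_m\left[\frac{\Gamma(\nu_m^2+\mu^2)}{\nu_m(\nu_m^2-\mu^2)^2}+\frac\Lambda{\nu_m}\right]+O(\eta^4).\tag{10}$$

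The remainder does not depend on the noise.

The leading term contains neither $\eta$ nor the Rabi frequency, whereas the floor (5) diverges when either is small. We prove the theorem in the next two subsections.

### 5.1 Dynamics under a closed waveform

A block is a resonant, amplitude-modulated pulse of duration $\tau_b$. Its accumulated area $\beta(t)=\int_0^t\Omega\,dt'$ returns to zero at the end. One period consists of four such blocks, with laser phases $0,\pi/2,\pi,3\pi/2$.

In the frame rotating with the noiseless drive, and up to a constant, the Hamiltonian is $H_0+V(t)$, where

$$V=\sum_mg_m(a_m+a_m^\dagger)\,\mathbf n\cdot\boldsymbol\Sigma_m,\qquad \mathbf n=\mathbf e\sin\beta+\mathbf z\cos\beta,\qquad g_m=\tfrac12\eta_m\nu_m .$$

The vector $\mathbf e$ runs through $\pm\mathbf x$ and $\pm\mathbf y$ over the four blocks. Define complex vectors $\mathbf u_m$ by

$$i\dot{\mathbf u}_m=\nu_m\mathbf u_m+g_m\mathbf n,\qquad \mathbf u_m(0)=-g_m\mathbf z/\nu_m .\tag{11}$$

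We call the block *closed* if $\mathbf u_m(\tau_b)=\mathbf u_m(0)$ for every $m$. Idle time may be appended to a closed block. We use this freedom to ensure that $4\tau_bE\notin2\pi\mathbb Z$ whenever $E$ is a sum of one, two or three mode frequencies.

Let $K_0\psi=\psi\otimes|0\rangle$ and $K_1=\sum_ma_m^\dagger\,\mathbf u_m\cdot\boldsymbol\Sigma_m\,K_0$. Equation (11) says that $i\dot K_1-H_0K_1=VK_0$. We seek periodic solutions of

$$i\dot K_2-H_0K_2=VK_1-K_0H_{\rm eff},\qquad i\dot K_3-H_0K_3=VK_2-K_1H_{\rm eff}.$$

Each component with one, two or three phonons is a non-resonantly driven oscillator, and so has a periodic solution. The zero-phonon component of $K_2$ is periodic provided that

$$H_{\rm eff}=\sum_mg_m\,\overline{(\mathbf n\cdot\boldsymbol\Sigma_m)(\mathbf u_m\cdot\boldsymbol\Sigma_m)},$$

where the bar denotes a time average. The four laser phases cancel all off-diagonal products. Up to a constant,

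$$H_{\rm eff}=J_\perp(\sigma_1^x\sigma_2^x+\sigma_1^y\sigma_2^y)+J_\parallel\sigma_1^z\sigma_2^z,$$

$$J_\perp=\tfrac12\,\overline{\sin\beta\;\mathbf e\cdot(g_c\mathbf u_c-g_r\mathbf u_r)},\qquad J_\parallel=\overline{\cos\beta\;\mathbf z\cdot(g_c\mathbf u_c-g_r\mathbf u_r)} .\tag{12}$$

Both couplings are real, since each component of (11) obeys $d|u|^2/dt=-2gn\,{\rm Im}\,u$ and $u$ is periodic.

Suppose that $J_\perp=J_\parallel=J\ne0$. Then $\psi(t)=e^{-iH_{\rm eff}t}\psi$ remains a singlet, and the $c_m$ are conserved. Since $J$ is of order $\eta^2$, a whole number of periods gives $JT=\theta+O(\eta^2)$.

Each $K_j$ is $O(\eta^j)$. The vector $(K_0+K_1+K_2+K_3)\psi(t)$ solves the Schrödinger equation up to the residual

$$[(K_2+K_3)H_{\rm eff}-VK_3]\,\psi(t)=O(\eta^4).$$

We restart the exact noiseless evolution from the normalized value of this vector at the beginning of every period. This requires $O(\eta^{-2})$ jumps of size $O(\eta^4)$. At both ends of the gate the vector equals $P\,\psi(t)\otimes|0\rangle+O(\eta^2)$, as is needed for the undressed input and target. Hence $\Delta=O(\eta^2)$.

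For the exposures, we use $\mathbf S\psi(t)=0$ and $[\mathbf b\cdot\mathbf S,\mathbf u\cdot\boldsymbol\Sigma_m]=i(\mathbf b\times\mathbf u)\cdot\boldsymbol\Sigma_m$. Rotational invariance of the singlet gives $\langle\Sigma_m^\alpha\Sigma_m^{\alpha'}\rangle=c_m\delta_{\alpha\alpha'}$. Therefore

$$E_z=T\sum_mc_m\overline{|\mathbf n\times\mathbf u_m|^2}+O(\eta),\qquad E_\perp\le T\sum_mc_m\overline{\Omega^2|\mathbf u_m|^2}+O(\eta).\tag{13}$$

These stay finite as $\eta\to0$, even though $T$ grows as $\eta^{-2}$.

### 5.2 The magic-angle waveform

It remains to find a closed block with $J_\perp=J_\parallel$. We take

$$\beta(t)=f(t/L)\,(\beta_*+a\sin\mu t),\qquad 0\le t\le L .$$

The envelope $f$ is smooth, lies between 0 and 1, vanishes at both ends, and equals 1 except on a small fraction of the interval. The pulse thus tilts the spins by $\beta_*$, applies an MS drive of peak Rabi frequency $\Omega_1=a\mu$, and tilts them back. For small $a$ and large $L$ we have $|\Omega|\le\Omega_0$.

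The Jacobi-Anger expansion gives $\mathbf n=\sum_l\mathbf n^{(l)}(t/L)\,e^{-il\mu t}$, with rapidly decreasing coefficients. Integrating the solution of (11) by parts twice yields

$$\mathbf u_m=-g_m\sum_l\frac{\mathbf n^{(l)}e^{-il\mu t}}{\nu_m-l\mu}+O(g_m/L).\tag{14}$$

The pulse is therefore closed up to $O(g_m/L)$.

We close it exactly by concatenation, as in [23]. Two copies delayed by an odd multiple of $\pi/\nu_m$ close mode $m$, and they keep closed any mode that was already closed. We repeat this doubling for each mode. The waiting times are bounded and independent of $\beta_*$, so the time averages are unchanged as $L\to\infty$.

On the flat part of the envelope,

$$\mathbf n=\mathbf e\sin\beta_*+\mathbf z\cos\beta_*+a(\mathbf e\cos\beta_*-\mathbf z\sin\beta_*)\sin\mu t+O(a^2).$$

The $l=0$ terms cancel in (12), because $g_m^2/\nu_m=\omega_R/4$ for both modes. Harmonics with $|l|\ge2$ contribute $O(a^4)$. Now let $L\to\infty$, and then let $a$ and the ramp fraction become small. To leading order the $l=\pm1$ terms give

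$$J_\perp=-\frac{\omega_R\Omega_1^2}{16D}\cos^2\beta_*,\qquad J_\parallel=-\frac{\omega_R\Omega_1^2}{8D}\sin^2\beta_* .$$

Their difference changes sign at $\tan^2\beta_*=1/2$. By continuity, a sufficiently long and weak pulse has a nearby tilt at which $J_\perp=J_\parallel$ exactly. At this tilt the four MS force axes are the body diagonals of a cube.

In the same limit,

$$T=\frac{24|\theta D|}{\omega_R\Omega_1^2},\qquad \overline{|\mathbf n\times\mathbf u_m|^2}=\frac{\omega_R\Omega_1^2(\nu_m^2+\mu^2)}{8\nu_m(\nu_m^2-\mu^2)^2},\qquad \overline{\Omega^2|\mathbf u_m|^2}=\frac{\omega_R\Omega_1^2}{8\nu_m}.\tag{15}$$

The second expression follows by adding $g_m\mathbf n/\nu_m$ to (14), which does not change the cross product.

Choose the pulse so that (15) holds to a relative accuracy much better than $\gamma$, and insert it in (13) and (4). The cross term in the square of (4) is absorbed using $(x+y)^2\le(1+\gamma')x^2+(1+1/\gamma')y^2$, with $\gamma'$ small. This gives (10) and proves Theorem 2. ∎

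### 5.3 Two-qubit entangling gate

As an example, take the axial modes of two ions, $\nu_c=\nu$ and $\nu_r=\sqrt3\,\nu$, with $\mu=\sqrt2\,\nu$ and $\theta=\pi/8$. Then $|D|=\nu^2/2$, and the linewidth term in (10) is

$$(1+\gamma)\frac{3\pi}8\left(3c_c+\frac5{\sqrt3}c_r\right)\frac\Gamma\nu<\frac{7\Gamma}\nu\tag{16}$$

for every input, provided that $\gamma$ is small. Each spectator held at frequency $3\nu$ adds about 1.3% to this value.

An ordinary single-loop MS gate on the centre-of-mass mode takes $T_{\rm MS}=2\sqrt2\pi/(\eta\Omega_1)$. Its first-order entanglement infidelity is

$$\varepsilon_{\rm MS}\simeq\Gamma T_{\rm MS}+\tfrac14\Lambda\Omega_1^2T_{\rm MS}.\tag{17}$$

The first term follows from $\langle S_z^2\rangle=1/2$ for maximally mixed spins. The second is the result of [5], in our notation, for a broad bump centred on the sideband.

For $^{88}$Sr$^+$ with the 674 nm beam along the axis, $\omega_R/2\pi=5.0$ kHz. With $\nu/2\pi=1$ MHz and $\Omega_1/2\pi=200$ kHz, the leading-order formulas give:

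| | MS gate | Exchange gate |
|---|---|---|
| Gate time | 100 µs | 3.8 ms |
| Linewidth error | $630\,\Gamma/\nu$ | $7\,\Gamma/\nu$ |
| At the 11 Hz fast linewidth of [1] | $3.5\times10^{-3}$ | $4\times10^{-5}$ |
| At a linewidth of 1 kHz | about 0.3 | $3.5\times10^{-3}$ |

We have not evaluated the constants in the finite-$\eta$ remainders, so the last column is an asymptotic estimate and not a certified bound. It refers to one physical gate, up to a collective rotation. A logical CNOT needs up to 22 such gates.

The detuning $\delta=|\mu-\nu|$ trades one kind of noise against the other. For $\delta\ll\nu$ and $c_m=1$, the leading term of (10) is $|\theta|(6\Gamma/\delta+18.9\Lambda\delta)$. If the optimal detuning lies in this range, the minimum for $|\theta|=\pi/8$ is $8.4\sqrt{\Gamma\Lambda}$. Minimizing (17) over the laser power gives $8.9\sqrt{\Gamma\Lambda}/\eta$, which is larger by a factor of about $1/\eta$.

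Spontaneous decay limits how much of this gain can be used. In the same range of detunings, the linewidth error is $\frac9{16}\Gamma T_{\rm MS}^2/T$. A metastable lifetime $\tau_D$ adds about $T/\tau_D$ for two ions. The best total is then about $1.5\,T_{\rm MS}\sqrt{\Gamma/\tau_D}$. With $\tau_D=390$ ms and a 1 kHz linewidth, this estimate is 1.3%. That is close to the error measured in [1] with a laser whose fast linewidth was about ninety times smaller.

## 6. Summary

We have constructed a universal gate-set for trapped-ion optical qubits that does not require a narrow linewidth laser. With pulses applied only when the ions are nearly dark, the gate error tends to zero for any fixed laser noise and power, to all orders in the Lamb-Dicke parameter and at any temperature. By contrast, every CNOT driven by a travelling wave on unencoded qubits has a first-order error of at least $\Gamma/(6\sqrt2\,\eta\Omega_0)$. A faster gate, built from MS pulses at the magic angle, has a leading linewidth error below $7\Gamma/\nu$ on two ions.

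These results concern laser noise, and they do not improve on any measured fidelity. They assume uniform illumination, stable harmonic confinement and ideal regrouping of the ions. Theorem 1 in particular requires very long gates and very stable trap frequencies, and we do not claim that its exponent is optimal. The schemes are best suited to long-lived transitions driven by broad or weak lasers, where they allow spectral purity to be traded for gate time.
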